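\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage{times,cite}

\newcommand{\pa}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\A}{\mathcal{A}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\tS}{\tilde{S}}
\newcommand{\tq}{\tilde{q}}
\newcommand{\tir}{\tilde{r}}
\newcommand{\eop}{\hfill $\blacksquare$ \vskip.2cm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]

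\title{\bf Functional representations of AKNS-type hierarchies \\
for arbitrary deformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A functional representation replaces an integrable hierarchy by a single
equation between the dependent variable and its Miwa shift. We determine when an
AKNS-type hierarchy has one, allowing any formal deformation of the Lie bracket
and any complementary subalgebra. If the generator of the flows has integer
adjoint eigenvalues, of maximal modulus $d$, then the hierarchy is equivalent to
such an equation of differential order $d$. For finitely many fields,
integrality is also necessary, and first order is possible only if $d=1$.
One closed formula covers all pairs of compatible associative products and
contains the known results for matrix derivative nonlinear Schr\"odinger (DNLS)
hierarchies. Closed formulae are also derived for the DNLS hierarchies of all
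Hermitian symmetric spaces, and for the elliptic $gl_N$ Landau-Lifshitz hierarchy
with a spin matrix of rank one.
\end{abstract}

\section{Introduction}
\label{section:intro}
The hierarchies studied in this work are of AKNS type
(see \cite{AKNS74,DS85,FK83}, for example),
\begin{equation}
   \pa_{t_n} V = [ (\zeta^n V)_+ , V ] \qquad\quad n=1,2,\ldots \; .
   \label{hier-intro}
\end{equation}
Here $V$ is a formal series in $z=\zeta^{-1}$, conjugate to a constant element
$H$, and $(\,)_+$ projects onto one of two complementary subalgebras. Many models
arise by varying $H$, the projection, and the dependence of the bracket on
$\zeta$ \cite{GS00,Skry05}. Dimakis and M\"uller-Hoissen \cite{DMH06dnls}
obtained the matrix Chen-Lee-Liu, Gerdjikov-Ivanov and Kaup-Newell DNLS
hierarchies from deformed associative products. For each of them they found a
\emph{functional representation}, a relation between the fields at $\mathbf{t}$
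and at $\mathbf{t}-[\la]$ whose expansion in $\la$ produces all the flows.
Their derivations proceed case by case, set constants of integration to zero, and
rest on the method of \cite{DMH06func}, which needs an associative algebra.
\vskip.2cm

Functional representations are also known for the AKNS and DNLS hierarchies with
their negative flows, for matrix extensions of the AKNS hierarchy, and for the
isotropic Landau-Lifshitz hierarchy \cite{Veks02,Veks12,Veks13,DMH10,ncAKNS26}.
Related equations occur as B\"acklund transformations and lattices for
$sl_2$ models \cite{NP89,Skly99}, for Jordan systems \cite{SY91,ASY99}, and for
noncommutative DNLS systems \cite{KR26}. Generating equations of another kind
were recently studied for the elliptic $sl_2$ hierarchy \cite{NZZ26}. We know of
no result that covers a general deformation, or that decides whether a functional
representation exists.
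\vskip.2cm

We settle this question for (\ref{hier-intro}) and its multi-component versions.
The answer does not depend on the deformation or on the projection. If the
eigenvalues of $\ad H$ are integers, of maximal modulus $d$, then there is a
functional representation of order $d$, and it is equivalent to the hierarchy
(theorem~\ref{thm:exist}). For finitely many fields, no representation of any
finite order exists otherwise, and none of first order exists if $d>1$
(theorem~\ref{thm:nec}). For an arbitrary pair of compatible associative products
the representation is given in closed form (theorem~\ref{thm:pencil}). The three
representations of \cite{DMH06dnls} are special cases.
\vskip.2cm

Several ingredients are borrowed. The Miwa shift as a discrete flow goes back to
\cite{DJM82}, and the series $E$ below is that of \cite{DMH06func}. We obtain it
by the factorization method \cite{STS83}. The proof of theorem~\ref{thm:exist}
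is guided by the view of B\"acklund transformations as Hecke modifications
\cite{LOZ03}, and that of theorem~\ref{thm:nec} adapts the degree count for
matrix fractions in linear systems theory \cite{Kail80}. The main new step is
proposition~\ref{prop:E}. Although $E$ contains arbitrarily high derivatives of
the fields, it is determined by the derivatives of order less than $d$ at the
\emph{two} points $\mathbf{t}$ and $\mathbf{t}-[\la]$.
\vskip.2cm

Section~\ref{section:hier} defines the hierarchies. The two general theorems are
proved in section~\ref{section:func}, and the closed formulae in
section~\ref{section:closed}. Section~\ref{section:concl} states what remains
open. Appendix~A proves the locality of the flows. Appendix~B recovers the
Chen-Lee-Liu and Gerdjikov-Ivanov formulae.

\section{AKNS-type hierarchies for arbitrary deformations}
\label{section:hier}
Let $\fa$ be a vector space, of any dimension, over a field $\K$ of characteristic
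zero. Let $\fL=\fa((z))$ carry a Lie bracket which is the termwise extension of a
bilinear map $\fa\times\fa\to\fa[[z]]$. Then $\fL_-:=\fa[[z]]$ is a subalgebra.
We fix \emph{any} $\K$-subalgebra $\fL_+$ such that
\begin{equation}
    \fL = \fL_- \oplus \fL_+ \, ,
\end{equation}
and write $X=X_-+X_+$. Let $\fh\subset\fL$ be a finite-dimensional abelian
subalgebra for which $\fa$ is a finite direct sum of weight spaces,\footnote{It
suffices that $\ad\fh$ preserves $\fL_-$ and is diagonalizable on it, with
finitely many weights. One then redefines $\fa$, taking for $\fa^\alpha$ a
complement of $z\fL_-^\alpha$ in the weight space $\fL_-^\alpha$.}
\begin{equation}
   \fa=\bigoplus_{\alpha\in\fh^*}\fa^\alpha \, , \qquad
   [H,a]=\alpha(H)\,a \qquad (H\in\fh,\ a\in\fa^\alpha) \; .
\end{equation}
Let $\fa'$ be the sum of the $\fa^\alpha$ with $\alpha\neq0$, and let $\pi$ be the
projection onto $\fa'((z))$ along $\fa^0((z))$. We choose $A\in\fh$ on which no
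nonzero weight vanishes. The one-component case (\ref{hier-intro}) is $\fh=\K H$
and $A=H$.
\vskip.2cm

Divide the nonzero weights into positive and negative ones by means of a
$\mathbb{Q}$-linear functional. For $\phi=\sum_{k\geq0}\phi_kz^k\in\fa'[[z]]$,
with parts $Q$ and $R$ of positive and negative weight, we use the dressing
\begin{equation}
   W=W(\phi):=e^{\ad Q}\,e^{\ad R} \, , \qquad V_H:=W(H) \qquad (H\in\fh) \; .
   \label{dress}
\end{equation}
Both exponentials are finite sums, and $W$ is an automorphism of $\fL$ which
preserves $\fL_-$. Under a variation of $\phi$,
\begin{equation}
   \delta V_H = W[\mu,H] \, , \qquad
   \mu:=e^{-\ad R}f(\ad Q)\,\delta Q+f(\ad R)\,\delta R \, , \label{variation}
\end{equation}
where $f(s)=(1-e^{-s})/s$. We write $\pi\mu=M(\phi)\,\delta\phi$. The value $M_0$
of $M(\phi)$ at $z=0$ is an operator on $\fa'$ which depends only on
\begin{equation}
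    u:=\phi_0 \; .
\end{equation}
This is our dependent variable. The flows are defined by
\begin{equation}
   D_{H,n}V_{H'}=[(\zeta^nV_H)_+,V_{H'}] \qquad (H,H'\in\fh,\ n=1,2,\ldots) \, ,
   \label{flows}
\end{equation}
and we set $\pa_x:=D_{A,1}$, $U:=(\zeta V_A)_+$ and $u^{(k)}:=\pa_x^ku$.
A \emph{polynomial} will mean a finite sum of multilinear expressions in the
variables concerned. For series in $z$, the term refers to each coefficient.

\begin{lemma}
\label{lemma:local}
(i) $M(\phi)$ is invertible on $\fa'[[z]]$, with polynomial inverse. The equations
(\ref{flows}) define commuting derivations of the polynomials in
$\phi_0,\phi_1,\ldots$, and
\begin{equation}
   D_{H,n}U=\pa_x(\zeta^nV_H)_+ +[(\zeta^nV_H)_+,U] \; .  \label{zc}
\end{equation}
(ii) With $C_H:=M_0^{-1}\,(\ad H)\,M_0$,
\begin{equation}
   D_{H,n}\phi_k=C_H\,\phi_{k+n}
   +(\mbox{a polynomial in }\phi_0,\ldots,\phi_{k+n-1}) \; . \label{leading}
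\end{equation}
(iii) For each $k$, the tuples $(\phi_0,\ldots,\phi_k)$ and $(u,\ldots,u^{(k)})$
are polynomials in each other.
\end{lemma}

Statements of this kind are familiar (cf.\ \cite{DS85,EF97}). A proof in the
present generality is given in appendix~A. From now on we fix $H\in\fh$ with
$\ad H\neq0$ and write $D_n:=D_{H,n}$. By the lemma,
\begin{equation}
    u_{t_n}=D_nu \qquad\quad n=1,2,\ldots  \label{hier}
\end{equation}
are commuting evolution equations, polynomial in $u$ and its $x$-derivatives. We
call them the \emph{hierarchy of $H$}. Solutions may be formal series in $x$ and
$\mathbf{t}=(t_1,t_2,\ldots)$, or smooth functions where this makes sense. If
$A=H$, one identifies $t_1$ with $x$. A multi-component hierarchy is the union of
the hierarchies of the elements of a basis of $\fh$.
\vskip.2cm

\noindent
{\it Examples.} Let $\fL=\fg((z))$ with a Lie algebra $\fg$. The choice
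$\fa=z\fg$, $\fL_+=\fg[\zeta]$ gives the AKNS, Fordy-Kulish and $N$-wave
hierarchies. The choice $\fa=\fg$, with any complement $\fL_+$, gives hierarchies
of Heisenberg and Landau-Lifshitz type. The cases called $k=0$ and $k=1$ in
\cite{DMH06dnls} have $\fa=z\A$ and $\fa=\A$, respectively. There the bracket is
the commutator of a deformed associative product on $\A$, and $H$ is an
idempotent. \eop

\section{Functional representations}
\label{section:func}

\subsection{Preliminaries}
Let $[\la]=(\la,\la^2/2,\la^3/3,\ldots)$ and
$F_{-[\la]}(\mathbf{t})=F(\mathbf{t}-[\la])$. For a differential polynomial $F$
in $u$ we put
\begin{equation}
    \tilde F:=\exp\Big(-\sum_{n\geq1}\frac{\la^n}{n}D_n\Big)F \; . \label{tilde}
\end{equation}
On solutions of (\ref{hier}) this coincides with $F_{-[\la]}$.

\begin{definition}
A \emph{functional representation of order $m$} of the hierarchy of $H$ is an
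equation
\begin{equation}
   v=\la\,F(\la;u,\ldots,u^{(m)};v,\ldots,v^{(m)}) \, , \qquad v=u_{-[\la]}-u \, ,
   \label{FR}
\end{equation}
which becomes an identity when $v$ is replaced by $\tilde u-u$. Here $F$ is a
formal power series in $\la,v,\ldots,v^{(m)}$ whose coefficients are polynomials
in $u,\ldots,u^{(m)}$.
\end{definition}

The essential requirement is that one bound $m$ serves all powers of $\la$,
although the orders of the flows are unbounded.

\begin{lemma}
\label{lemma:equiv}
A function $u$ satisfies a functional representation if and only if it solves the
hierarchy (\ref{hier}).
\end{lemma}
{\it Proof:} Solutions of (\ref{hier}) satisfy (\ref{FR}) by definition.
Conversely, (\ref{FR}) expresses each $\la$-coefficient of $v$ through $u$, the
lower coefficients, and their $x$-derivatives. So it has only one solution, and
$u_{-[\la]}=\tilde u$. Suppose that $u_{t_k}=D_ku$ for $k<n$. Then the same holds
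for every differential polynomial in $u$. In the coefficient of $\la^n$ in
$u_{-[\la]}=\tilde u$, all products of two or more derivations therefore cancel,
which leaves $u_{t_n}=D_nu$. \eop

The lemma also holds for an equation of the form (\ref{FR}) written for the class
$S$ of $V_A$ modulo $z\fL_-$ in place of $u$. The same proof gives $S_{t_n}=D_nS$,
and $\delta S$ determines $\delta u$ by (\ref{variation}).
\vskip.2cm

Let $\fm$ consist of the series in $\fa[[z,\la]]$ without constant term. The
Baker-Campbell-Hausdorff (BCH) formula defines groups
\begin{equation}
   G=\exp(z\fL_-+\la\fL[[\la]]) \, , \qquad G_-=\exp\fm \, , \qquad
   G_+=\exp(\la\fL_+[[\la]]) \; .
\end{equation}
We shall often use the following elementary fact.
\begin{itemize}
\item[(F)] Let a Lie algebra of formal power series without constant term be the
direct sum of two subspaces, with projections that do not lower the order. Then
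each $e^X$ is uniquely a product $e^{X'}e^{X''}$ with $X'$ and $X''$ in the
respective subspaces. They are computed from $X$, order by order, by brackets and
projections.
\end{itemize}
Since $G=\exp(z\fL_-)\exp(\la\fL[[\la]])$, it follows that $G=G_-G_+$, with unique
factors. The automorphism $W$ acts on $G$ and preserves $G_-$. We introduce
\begin{equation}
    \gamma:=\exp\big(\log(1-\la\zeta)\,H\big)\in G \; .
\end{equation}
On the eigenspace of $\ad H$ with eigenvalue $j$, $\Ad_\gamma$ is multiplication
by $(1-\la\zeta)^j$.

\begin{lemma}
\label{lemma:fact}
Define $E\in G_+$ and $g\in G_-$ by $E=g\,W(\gamma)$. Then
\begin{equation}
   \tilde V_{H'}=\Ad_gV_{H'} \quad (H'\in\fh) \, , \qquad
   \tilde U=\Ad_EU+E_xE^{-1} \; .  \label{gauge}
\end{equation}
\end{lemma}
{\it Proof:} Put $B=\sum_{n\geq1}\la^{n-1}(\zeta^n\tilde V_H)_+$. For the moment,
define $E\in G_+$ by $(\pa_\la E)E^{-1}=-B$. Both $\tilde V_{H'}$ and
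$\Ad_EV_{H'}$ solve $\pa_\la Y=-[B,Y]$. By (\ref{zc}), both $\tilde U$ and
$\Ad_EU+E_xE^{-1}$ solve $\pa_\la Y=-B_x-[B,Y]$. In each case the values at
$\la=0$ agree, so the solutions coincide. For $g:=E\,W(\gamma)^{-1}$ we find
\[
   (\pa_\la g)\,g^{-1}=-B+\frac{\zeta}{1-\la\zeta}\,\tilde V_H
   =\sum_{n\geq1}\la^{n-1}(\zeta^n\tilde V_H)_- \; .
\]
Hence $g\in G_-$, and $E,g$ are the elements in the statement. Finally,
$\Ad_{W(\gamma)}$ fixes $V_{H'}$. \eop

\subsection{The case of integer eigenvalues}
In this subsection all $\alpha(H)$ are integers, and $d:=\max_\alpha|\alpha(H)|$.
We put
\begin{equation}
   \psi:=\phi_0+\phi_1z+\ldots+\phi_{d-1}z^{d-1} \, , \qquad
   \Delta:=\tilde\psi-\psi \; .
\end{equation}

\begin{proposition}
\label{prop:E}
$\log E$ is $\la$ times a formal power series in $\la$ and the $z$-coefficients of
$\Delta$, with coefficients polynomial in $\phi_0,\ldots,\phi_{d-1}$.
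\end{proposition}
{\it Proof:} {\it Step 1: change of frame.} Let $W_0=W(\psi)$, and let
$\delta\in\fm$ have coefficients in $\fa'$. The BCH formula, applied to the two
factors in (\ref{dress}), gives
\[
    W(\psi+\delta)=W_0\,\Ad_{\kappa(\delta)} \, , \qquad \kappa(\delta)\in G_- \; .
\]
Here $\log\kappa(\delta)$ is a Lie series in the weight components of $\psi$ and
$\delta$. It vanishes for $\delta=0$ and is polynomial in $\psi$ at each order in
$\delta$. Put $\kappa_1=\kappa(\phi-\psi)$ and $\kappa_2=\kappa(\tilde\phi-\psi)$.
Modulo the normal subgroup $\exp(z^d\fa[[z,\la]])$ of $G_-$, we have
\begin{equation}
    \kappa_1\equiv1 \, , \qquad \kappa_2\equiv\kappa(\Delta) \; . \label{kappa}
\end{equation}
Let $E'=W_0^{-1}(E)$ and $g'=W_0^{-1}(g)$, so that
$E'=g'\kappa_1\gamma\kappa_1^{-1}$. By (\ref{gauge}), the element
$h:=\kappa_2^{-1}g'\kappa_1$ of $G_-$ fixes $A$. Hence $\log h$ commutes with $A$
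and has weight zero. We obtain
\begin{equation}
    E'=\kappa_2\,h\,\gamma\,\kappa_1^{-1} \; .  \label{E'}
\end{equation}

\noindent
{\it Step 2: moving most of $\kappa_1$ through $\gamma$.} Let $X^j$ denote the
component of $X$ with $\ad H$-eigenvalue $j$. With divisibility understood in
$\fa[[z,\la]]$, define
\begin{align*}
  \fp_\pm&=\{X\in\fm : z^j\mbox{ divides }X^{\pm j}\mbox{ for all }j>0\} \, ,\\
  \fs&=\{X\in\fp_+ : (z-\la)^j\mbox{ divides }X^{-j}\mbox{ for all }j>0\} \, ,\\
  \fc&=\{X\in\fm : X=\textstyle\sum_{j>0}X^{-j},\ \deg_zX^{-j}<j\} \; .
\end{align*}
The spaces $\fp_\pm$ and $\fs$ are subalgebras, because
$\max(i,0)+\max(j,0)\geq i+j$. Division with remainder, applied to each
homogeneous part in $(z,\la)$, shows that
\begin{equation}
    \fp_+=\fc\oplus\fs \, , \qquad \fm=\fc\oplus\fp_- \; . \label{decomp}
\end{equation}
For $j>0$, $\Ad_\gamma$ sends $z^jY^j$ to $(z-\la)^jY^j$, and $(z-\la)^jY^{-j}$ to
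$z^jY^{-j}$. Thus
\begin{equation}
    \Ad_\gamma\fs\subset\fp_- \; .  \label{Adgamma}
\end{equation}
Both $\fp_+$ and $\fp_-$ contain $z^d\fa[[z,\la]]$. By (\ref{kappa}) and (F), we
can therefore write $\kappa_1=e^ce^Y$ with $c\in\fc$ and $Y\in\fs$. At $\la=0$,
$\log\kappa_1$ already satisfies the conditions defining $\fs$, so $c$ is
divisible by $\la$. Now (\ref{E'}), (\ref{kappa}) and (\ref{Adgamma}) give
\begin{equation}
   E'=b\,\gamma\,e^{-c} \, , \qquad
   b:=\kappa_2\,h\,e^{-\Ad_\gamma Y}\in\kappa(\Delta)\exp\fp_- \; . \label{E'-c}
\end{equation}

\noindent
{\it Step 3: determination of $c$.} By (\ref{decomp}) and (F), there is a unique
map $\beta:G_-\to\fc$ such that $p\in e^{\beta(p)}\exp\fp_-$ for all $p\in G_-$.
Then (\ref{E'-c}) says that $\beta(b)=\beta(\kappa(\Delta))$.

Regard the finitely many $z$-coefficients of $c$ as formal variables, and factorize
\[
    \gamma\,e^{-c}=b(c)^{-1}E'(c)
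\]
with respect to $\fL=\fL_-\oplus W_0^{-1}\fL_+$. The projections
$X\mapsto W_0^{-1}(W_0X)_\pm$ are polynomial in $\psi$. By (F), $\log E'(c)$ and
$\beta(b(c))$ are formal power series in $\la$ and $c$, with coefficients
polynomial in $\psi$. At $\la=0$ we have $b(c)=e^c$ and $E'(c)=1$. Hence
$\log E'(c)$ is divisible by $\la$, and $\beta(b(c))=c+\la\,\Theta(\la;\psi,c)$
with a series $\Theta$ of the same kind.

By uniqueness of the factorization, the $c$ of step~2 satisfies $b(c)=b$ and
$E'(c)=E'$. Consequently,
\begin{equation}
    c=\beta(\kappa(\Delta))-\la\,\Theta(\la;\psi,c) \; . \label{c-eq}
\end{equation}
Iteration solves this uniquely. It expresses $c$ as a power series in $\la$ and
$\Delta$, without constant term and with coefficients polynomial in $\psi$.
Inserting this series in $E=W_0(E'(c))$ proves the proposition. \eop

\begin{theorem}
\label{thm:exist}
If the eigenvalues of $\ad H$ are integers, of maximal modulus $d$, then the
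hierarchy of $H$ has a functional representation of order $d$, and is equivalent
to it.
\end{theorem}
{\it Proof:} Let $v=\tilde u-u$. By lemma~\ref{lemma:local}(iii), $\psi$ is a
polynomial in $u,\ldots,u^{(d-1)}$. Thus $\Delta$ is a polynomial in these
variables and $v,\ldots,v^{(d-1)}$, and it vanishes with the latter. By
proposition~\ref{prop:E}, the right side of
\begin{equation}
    \tilde U-U=\Ad_EU-U+E_xE^{-1}  \label{U-eq}
\end{equation}
has the form of the right side of (\ref{FR}), with $m=d$.

Since $U\equiv\zeta\,W(u)A$ modulo $\fL_-$, the coefficient of $z^{-1}$ on the
left is the value at $z=0$ of $W(u+v)A-W(u)A$. We apply the operator
$-M_0^{-1}(\ad A)^{-1}\pi W(u)^{-1}$, taken at $z=0$, to this coefficient of
(\ref{U-eq}). By (\ref{variation}), the left side becomes $v+O(v^2)$, with
coefficients polynomial in $u$. Formal inversion with respect to $v$ yields
(\ref{FR}). The equivalence is lemma~\ref{lemma:equiv}. \eop

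The proof is constructive and involves no integration with respect to $x$.

\subsection{Necessity of the conditions}

\begin{theorem}
\label{thm:nec}
Let $\nu:=\dim\fa'$ be finite, and let the hierarchy of $H$ have a functional
representation of order $m$. Then all $\alpha(H)$ are integers, and
\begin{equation}
    m\,\nu\geq\sum_{\alpha\neq0}|\alpha(H)|\,\dim\fa^\alpha \; . \label{bound}
\end{equation}
If in addition $m=1$ or $[\fh,\fL_+]\subset\fL_+$, then
$m\geq\max_\alpha|\alpha(H)|$.
\end{theorem}
{\it Proof:} By (\ref{leading}), $D_{n_1}\cdots D_{n_r}u=C_H^r\phi_n$ and
$u^{(n)}=C_A^n\phi_n$ up to polynomials in $\phi_0,\ldots,\phi_{n-1}$, where
$n=n_1+\ldots+n_r$. Since $\exp(-C\sum_n\la^n/n)=(1-\la)^C$, the coefficient of
$\la^n$ in $\tilde u$ is
\begin{equation}
   (-1)^n\binom{C_H}{n}C_A^{-n}\,u^{(n)}
   +(\mbox{a polynomial in }u,\ldots,u^{(n-1)}) \; . \label{symbol}
\end{equation}
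We linearize at the point where $u$ and all its derivatives vanish. There $M_0=1$.
This point need not be a solution, since (\ref{FR}) holds identically for
$v=\tilde u-u$. The linear part of $\tilde u$ is $\Sigma u$, where $\Sigma$ is a
series in $\la$ of $\nu\times\nu$ matrix polynomials in $\pa_x$ with constant
coefficients. The linear part of (\ref{FR}) reads
\begin{equation}
    \Lambda_1\Sigma=\Lambda_2 \; . \label{fraction}
\end{equation}
Here $\Lambda_1,\Lambda_2$ are matrix polynomials in $\pa_x$ over $\K[[\la]]$, of
degree at most $m$ and congruent to $1$ modulo $\la$. In particular,
$\det\Lambda_1\neq0$.

Now replace $\pa_x$ by $s/\la$. By (\ref{symbol}), $\Sigma$ has entries in
$\K[[\la,s]]$. Its value $\sigma$ at $\la=0$ is diagonal, with
\begin{equation}
    \sigma=\big(1-s/\alpha(A)\big)^{\alpha(H)} \quad\mbox{on }\fa^\alpha \; .
    \label{sigma}
\end{equation}
For $\ell\geq m$, consider the free $\K[[\la]]$-module of pairs $(a,b)$ of rows of
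$\nu$ polynomials in $s$ of degree at most $\ell$. Let $\mathcal N$ be the
submodule defined by $a\Sigma=b$. It contains the rows of
$\la^ms^k(\Lambda_1,\Lambda_2)$ for $0\leq k\leq\ell-m$. These are independent, so
its rank is at least $(\ell-m+1)\nu$. The quotient by $\mathcal N$ is torsion-free,
hence $\mathcal N$ is a direct summand. Reducing modulo $\la$, we get at least
$(\ell-m+1)\nu$ independent solutions of $a\sigma=b$ over $\K$.

These solutions can be counted entry by entry. If $\alpha(H)$ is not an integer,
then (\ref{sigma}) is not rational, because its logarithmic derivative has residue
$\alpha(H)$. Such an entry contributes nothing. If $\alpha(H)$ is an integer and
$\ell$ is large, the entry contributes $\ell+1-|\alpha(H)|$. Therefore
\[
   (\ell-m+1)\,\nu\leq\sum_{\alpha\neq0,\ \alpha(H)\in\mathbb{Z}}
   \big(\ell+1-|\alpha(H)|\big)\dim\fa^\alpha
\]
for all large $\ell$. The terms linear in $\ell$ show that every $\alpha(H)$ is an
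integer. The remaining terms give (\ref{bound}).

If $m=1$, then $\Lambda_1$ and $\Lambda_2$ have entries in $\K[[\la]][s]$, and
$\Lambda_1=1$ at $\la=s=0$. The diagonal entries of (\ref{fraction}) at $\la=0$
exhibit (\ref{sigma}) as a quotient of polynomials of degree at most one. Hence
$|\alpha(H)|\leq1$.

If $[\fh,\fL_+]\subset\fL_+$, then all operations entering the flows preserve
weights, so $\Sigma$ preserves each $\fa^\alpha$. Then (\ref{fraction}) holds for
each diagonal block. The above count, applied to one block, gives
$m\geq|\alpha(H)|$. \eop

\noindent
{\it Remark.} Let $\fL=\fg((z))$ with a complex simple Lie algebra $\fg$, and let
$H$ lie in a Cartan subalgebra. For every splitting as in
section~\ref{section:hier}, a functional representation exists precisely if $H$
is a coweight. One of first order exists precisely if $H$ is conjugate to a
minuscule coweight. For $G_2$, $F_4$ and $E_8$ the least possible order is thus
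two, and it is attained by the coroot of the highest root. \eop

\section{Functional representations in closed form}
\label{section:closed}
In this section $A=H$ and $d=1$. In the statements, a tilde is to be read as the
shift $\mathbf{t}\mapsto\mathbf{t}-[\la]$. By lemma~\ref{lemma:equiv}, it is enough
to derive each equation with the meaning (\ref{tilde}) of the tilde, and to check
that it has the form (\ref{FR}).

\subsection{Compatible associative products}
\label{ssection:pencil}
Let $ab$ and $a\circ b$ be compatible associative products on $\A$
\cite{CGM00,OS06}. This means that
\begin{equation}
    a\bullet b:=ab+z\,a\circ b
\end{equation}
is associative. We take $\fL=\A((z))$ with the $\bullet$-commutator,
$\fL_-=\A[[z]]$ and $\fL_+=\zeta\A[\zeta]$. Let $H\in\A[[z]]$ be a
$\bullet$-idempotent. Then
\begin{equation}
    V:=V_H=S+O(z) \, , \qquad S^2=S \, , \qquad U=\zeta S \; .
\end{equation}

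\begin{theorem}
\label{thm:pencil}
For any pair of compatible associative products, the hierarchy is equivalent to
\begin{equation}
    S-\tS=\la\,(w_x+w\circ S-\tS\circ w) \, , \label{pencil-FR}
\end{equation}
where $w,y\in\A[[\la]]$ are the unique solution of the algebraic system
\begin{equation}
    \tS\,w=w \, , \qquad S\,y=S \, , \qquad y=w+\la\,w\circ y \; . \label{pencil-w}
\end{equation}
On solutions of the hierarchy, we also have $w\,S=w$.
\end{theorem}
{\it Proof:} We adjoin an element $1$ which is a unit for the first product and
annihilates everything in the second. It is then a unit for $\bullet$.

Let $S$ and $\tS=S+O(\la)$ be any idempotents. The first two equations in
(\ref{pencil-w}) are equivalent to the single equation $(1-\tS)w=S(1-y)$. Indeed,
the common value $X$ of its two sides satisfies $\tS X=0$ and $SX=X$. Hence
$X=(S-\tS)X$, which forces $X=0$. So (\ref{pencil-w}) is equivalent to
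\[
    w=S+(\tS-S)\,w-\la\,S\,(w\circ y) \, , \qquad y=w+\la\,w\circ y \; .
\]
Iteration gives a unique solution. It is a power series in $\la$ and $\tS-S$ with
coefficients polynomial in $S$. Thus (\ref{pencil-FR}) has the form (\ref{FR}).

Now we apply lemma~\ref{lemma:fact}, taking exponentials with respect to
$\bullet$. Since $V\bullet V=V$, we have $W(\gamma)=1-\la\zeta V$, and therefore
\[
   E=g\bullet(1-\la\zeta V) \, , \qquad
   (1-\la\zeta)\,E^{-1}=\big(1-\la\zeta(1-V)\big)\bullet g^{-1} \; .
\]
The right sides have at most simple poles at $z=0$. At each order in $\la$ the
left sides are polynomials in $\zeta$, and they reduce to $1$ at $\zeta=0$. With
$g_0=g|_{z=0}$, it follows that
\begin{align*}
   E&=1-\la\zeta\,w \, , & w&:=g_0S \, , \\
   (1-\la\zeta)\,E^{-1}&=1-\la\zeta\,(1-y) \, , & 1-y&:=(1-S)\,g_0^{-1} \; .
\end{align*}
Clearly $wS=w$ and $Sy=S$. By (\ref{gauge}), $\tS g_0=g_0S$, so that $\tS w=w$.
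The $\bullet$-product of the last two displayed series equals $1-\la\zeta$. Its
terms linear in $\zeta$ give $y=w+\la\,w\circ y$. Finally, (\ref{pencil-FR}) is
the coefficient of $\zeta$ in $E_x=\tilde U\bullet E-E\bullet U$. \eop

\noindent
{\it Example 1.} For $2\times2$ block matrices, let $a\circ b$ be the matrix
product of the off-diagonal parts. Let the first product be the matrix product
minus $a\circ b$. This is the Kaup-Newell case of \cite{DMH06dnls}. From
$w=\tS w=wS$ we get
\[
   S=\begin{pmatrix}1&q\\ r&0\end{pmatrix} , \qquad
   w=\begin{pmatrix}p&p\,q\\ \tir\,p&0\end{pmatrix} .
\]
The upper left entry of $Sy=S$ is $p+\la\,p\,q\,\tir\,p=1$. The off-diagonal part
of (\ref{pencil-FR}) is $q-\tq=\la(pq)_x$ and $r-\tir=\la(\tir p)_x$. Up to a Miwa
shift, these are the formulae of \cite{DMH06dnls}. The other two cases of that
paper are treated in appendix~B. \eop

\noindent
{\it Example 2.} Let $\A$ be any associative algebra and $a\circ b=aKb$, with a
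constant $K\in\A$. Then $y=w(1-\la Kw)^{-1}$, and $Sy=S$ becomes $S(1+\la K)w=S$.
This deformation of the Heisenberg hierarchy is thus equivalent to
\[
   S-\tS=\la\,(w_x+wKS-\tS Kw) \, , \qquad
   w=\tS S\,\big(S(1+\la K)\tS S\big)^{-1} \, ,
\]
with the inverse taken in $S\A S[[\la]]$. \eop

\noindent
{\it Remark.} Let $\fh$ be spanned by several orthogonal $\bullet$-idempotents,
one of which is $H$, and let $A$ be as in section~\ref{section:hier}. The proof of
(\ref{pencil-w}) is unchanged. In (\ref{pencil-FR}) one only has to replace $S$ by
$V_A|_{z=0}$. This covers the multi-component case. \eop

\subsection{DNLS hierarchies of Hermitian symmetric spaces}
Let $\fg=\fg^{-1}\oplus\fg^0\oplus\fg^1$ be a Lie algebra graded by the eigenvalues
of $\ad H$, with $H\in\fg^0$. This includes all Hermitian symmetric spaces, in
particular those of $E_6$ and $E_7$. On $\fL=\fg((z))$ we multiply the bracket
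between $\fg^1$ and $\fg^{-1}$ by $z$, which amounts to rescaling $\fg^{\pm1}$ by
$z^{1/2}$. We take $\fa=\fg$ and $\fL_+=\zeta\fg[\zeta]$. Then $U=\zeta(H+q+r)$
with $q\in\fg^1$, $r\in\fg^{-1}$, and $u=r-q$. The brackets written below are those
of $\fg$.

\begin{proposition}
This hierarchy is equivalent to
\begin{equation}
    q-\tq=\la\,a_x \, , \qquad r-\tir=\la\,b_x \, , \label{HSS-FR}
\end{equation}
where $a\in\fg^1[[\la]]$ and $b\in\fg^{-1}[[\la]]$ are determined by
\begin{equation}
    a=q+\frac{\la}{2}\,[a,[a,\tir]] \, , \qquad
    b=\tir+\frac{\la}{2}\,[b,[b,q]] \; .  \label{HSS-ab}
\end{equation}
\end{proposition}
{\it Proof:} Since $\fg^{\pm1}$ has order $1/2$ in $z$, the BCH series still
converges if we add $\fg^1\oplus\fg^{-1}$ to the Lie algebras of $G$ and $G_-$.
By (F), $e^Qe^R=e^{R'}e^{Q'}h$ in the enlarged group $G_-$, where $R'$, $Q'$ and
$\log h$ have weights $-1$, $1$ and $0$. Hence $E\in G_-\gamma\,e^{-Q'}e^{-R'}$.

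Put $b=R'|_{z=\la}$. Then $zR'-\la b=(z-\la)R''$ with $R''\in\fg^{-1}[[z,\la]]$.
As $\fg^{-1}$ is abelian,
\[
   \gamma\,e^{-Q'}e^{-R'}=e^{-(1-\la\zeta)Q'}\,e^{-R''}\,\gamma\,e^{-\la\zeta b} \; .
\]
The first two exponents on the right have coefficients in the subalgebra
$\fL_-\oplus\zeta\fg^1$. So the product of these two factors lies in
$G_-e^{-\la\zeta a}$ for some $a\in\fg^1[[\la]]$. Since $\gamma\in G_+$, uniqueness
of the factorization gives
\[
    E=e^{-\la\zeta a}\,\gamma\,e^{-\la\zeta b} \; .
\]
By (\ref{gauge}), the gauge transform of $\tilde U$ by $e^{\la\zeta a}$ equals
$\Ad_\gamma$ of the gauge transform of $U$ by $e^{-\la\zeta b}$. The components of
weight $1$ and $-1$ of this equation are
\begin{align*}
  \tq+\la a_x-\la\zeta\big(a-\tfrac{\la}{2}[a,[a,\tir]]\big)&=(1-\la\zeta)\,q \, ,\\
  r-\la b_x-\la\zeta\big(b-\tfrac{\la}{2}[b,[b,q]]\big)&=(1-\la\zeta)\,\tir \; .
\end{align*}
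Comparing powers of $\zeta$ yields (\ref{HSS-FR}) and (\ref{HSS-ab}). After solving
(\ref{HSS-ab}) by iteration, (\ref{HSS-FR}) has the form (\ref{FR}). \eop

At order $\la^2$, (\ref{HSS-FR}) gives the DNLS system of Fordy \cite{Ford84},
\begin{equation}
   q_{t_2}=q_{xx}+[q,[q,r]]_x \, , \qquad r_{t_2}=-r_{xx}+[r,[r,q]]_x \; .
\end{equation}

\subsection{Elliptic Landau-Lifshitz hierarchies}
Let $\K=\mathbb{C}$ and $\fa=gl_N$, with the undeformed bracket. Let $\vartheta$ be
the odd theta function of the lattice $\Gamma=\mathbb{Z}+\tau\mathbb{Z}$. Then
$\rho=\vartheta'/\vartheta$ has period $1$, and $\rho(z+\tau)=\rho(z)-2\pi i$.
Let $I_1,I_2$ be the clock and shift matrices. There is a basis $T_a$ of $gl_N$,
with $a\in\{0,\ldots,N-1\}^2$ and $T_0=1$, such that
\[
   I_1T_aI_1^{-1}=e^{2\pi ia_2/N}\,T_a \, , \qquad
   I_2T_aI_2^{-1}=e^{-2\pi ia_1/N}\,T_a \; .
\]
With $\omega_a=(a_1+a_2\tau)/N$, the coefficients of the Baxter-Belavin $R$-matrix
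are (see \cite{AZ22}, for example)
\[
   \varphi_a(z,\eta)=e^{2\pi ia_2z/N}\,
   \frac{\vartheta'(0)\,\vartheta(z+\omega_a+\eta)}
        {\vartheta(z)\,\vartheta(\omega_a+\eta)} \; .
\]
The function $Y=\varphi_a(z,\eta)\,T_a$ has simple poles on $\Gamma$ and satisfies
\begin{equation}
   Y(z+1)=I_1Y(z)I_1^{-1} \, , \qquad
   Y(z+\tau)=e^{-2\pi i\eta}\,I_2Y(z)I_2^{-1} \; . \label{quasi}
\end{equation}
Its expansion is $Y=\zeta T_a+\J_\eta(T_a)+O(z)$, with the linear map
\begin{equation}
    \J_\eta(T_a):=\big(\rho(\omega_a+\eta)+2\pi i\,a_2/N\big)\,T_a \; .
\end{equation}
We define $\J$ by the same formula with $\eta=0$ for $a\neq0$, and by $\J(T_0)=0$.

Let $\fL_+$ be spanned by $\rho(z)T_0$, the $\varphi_a(z,0)T_a$ with $a\neq0$, and
all their $z$-derivatives. Its traceless part consists of all traceless meromorphic
solutions of (\ref{quasi}) with $\eta=0$ and poles only on $\Gamma$. So it is a
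subalgebra complementary to $\fL_-$. Let $H$ be a projector and $S=V_H|_{z=0}$.
Then
\[
    U=\zeta S+\J(S)+O(z)
\]
is the Lax matrix of the $gl_N$ Landau-Lifshitz model of Atalikov and Zotov
\cite{AZ22}. By theorem~\ref{thm:exist}, its hierarchy has a first order functional
representation for every rank of $H$. For rank one it can be written in polynomial
form.

\begin{proposition}
Let $S$ have rank one, and put $X=\tS S$ and $\eta=-\la/N$. The hierarchy is
equivalent to
\begin{equation}
\begin{split}
   X\,S_x&=\big(\tS\,\J_\eta(X)-X\,\J(S)\big)\,(1-S) \, , \\
   \tS_x\,X&=(1-\tS)\,\big(\J(\tS)\,X-\J_\eta(X)\,S\big) \; .
\end{split} \label{LL-FR}
\end{equation}
\end{proposition}
{\it Proof:} The $\la$-coefficients of $E$ are meromorphic, with poles only on
$\Gamma$. As in section~\ref{ssection:pencil}, $E=g(1-\la\zeta V_H)$ has a simple
pole at $z=0$ with residue $-\la w$, where $w=g_0S=\tS g_0$. Since the rank is one,
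$w$ is $X$ times a scalar series $1+O(\la)$.

The polar part of $\tr\log E$ is $\log(1-\la\zeta)$. So the scalar part of $\log E$
is $\eta\rho(z)$ plus elliptic functions, and $E$ satisfies (\ref{quasi}). Write
$w=\sum_aw_aT_a$. Then
\[
    Y=E+\la\sum_aw_a\,\varphi_a(z,\eta)\,T_a
\]
is a power series in $\la$ with entire coefficients, and it satisfies
(\ref{quasi}). We claim that $Y=0$. Otherwise its lowest nonzero coefficient is
periodic under $N\Gamma$, hence constant. It commutes with $I_1$ and $I_2$, so it
is a scalar $c\neq0$. The trace $f$ of the next coefficient is entire, has period
$1$, and obeys $f(z+\tau)=f(z)+2\pi ic$. This is impossible, since $f'$ is then
constant and the period $1$ forces $f'=0$.

It follows that $E=-\la\,(\zeta w+\J_\eta(w)+O(z))$. The residue of
$E_x=\tilde UE-EU$ is
\[
    w_x=\tS\,\J_\eta(w)+\J(\tS)\,w-\J_\eta(w)\,S-w\,\J(S) \; .
\]
From $w=wS=\tS w$ we have $w_x(1-S)=wS_x$ and $(1-\tS)w_x=\tS_xw$. We multiply the
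residue equation by $1-S$ on the right, or by $1-\tS$ on the left, and cancel the
scalar factor. The result is (\ref{LL-FR}).

Finally, $\J_\eta(X)+\la^{-1}\tr X$ is a power series in $\la$, and
$(1-\tS)S-\tS(1-S)=S-\tS$. Hence the sum of the two equations (\ref{LL-FR}),
multiplied by $\la/\tr X$, has the form (\ref{FR}). \eop

\noindent
{\it Remark.} The matrix $E$ found here has the form of the Lax matrix of the
elliptic spin chain (see \cite{DZ25}), with the deformation parameter tied to the
Miwa parameter by $\eta=-\la/N$. For $N=2$, the use of such a matrix in B\"acklund
transformations and lattice equations is known \cite{NP89,Skly99}. \eop

\section{Conclusions}
\label{section:concl}
For an AKNS-type hierarchy with finitely many fields, the existence of a functional
representation is decided by the spectrum of $\ad H$ alone. An associative product
is not needed. The first order equations of \cite{DMH06dnls} exist because the
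adjoint action of an idempotent has only the eigenvalues $0$ and $\pm1$.
\vskip.2cm

Theorems~\ref{thm:exist} and \ref{thm:nec} identify the least order as $d$ if
$d\leq2$, or if $\fL_+$ is invariant under $\fh$. In the remaining cases it is at
most $d$ and satisfies (\ref{bound}), but we have not determined it. All results
concern formal series in $\la$, and convergence has not been addressed.

\appendix
\section*{Appendix A: Proof of lemma~\ref{lemma:local}}
\setcounter{section}{1}
\setcounter{equation}{0}
(i) By (\ref{variation}), $M(\phi)$ is block triangular with respect to positive
and negative weights. One diagonal block is $f(\ad R)$. The other is $f(\ad Q)$,
followed by $e^{-\ad R}$ and the projection to positive weights. Both are products
of unipotent operators, so the inverse is polynomial. Again by (\ref{variation}),
the equations (\ref{flows}) for all $H'$ are equivalent to
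\begin{equation}
    M(\phi)\,D_{H,n}\phi=\pi W^{-1}(\zeta^nV_H)_+ \; .  \label{phi-flow}
\end{equation}
The right side equals $-\pi W^{-1}(\zeta^nV_H)_-$ and thus lies in $\fa'[[z]]$.
So $D_{H,n}$ is well defined.

Let $X=\zeta^nV_H$ and $Y=\zeta^mV_{H'}$, with flows $D_X$ and $D_Y$. Since
$[X,Y]=0$, we have $[X_+,Y]+[X,Y_+]=[X_+,Y_+]-[X_-,Y_-]$. Projection to $\fL_+$
gives
\[
    D_XY_+-D_YX_+=[X_+,Y_+] \, ,
\]
which includes (\ref{zc}). It follows that $[D_X,D_Y]$ annihilates $V_A$, and
hence $\phi$.
\vskip.2cm

\noindent
(ii) Let $\chi$ be the truncation of $\phi$ modulo $z^n$. Because
$[H,\fL_-]\subset\fL_-$, we have $V_H\equiv W(\chi)H$ modulo $z^n\fL_-$. Hence
$(\zeta^nV_H)_+=\zeta^nW(\chi)H-Z$, where $Z\in\fL_-$ depends only on $\chi$.
Taylor expansion gives
\[
   \pi W(\phi)^{-1}W(\chi)H=(\ad H)\,M(\chi)\,(\phi-\chi)+O\big((\phi-\chi)^2\big) \; .
\]
We insert this in (\ref{phi-flow}), solve for $D_{H,n}\phi$, and take the
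coefficient of $z^k$. The term with $Z$, and the terms at least quadratic in
$\phi-\chi$, involve only $\phi_l$ with $l\leq\max(k,n-1)$. The linear term
contributes $C_H\phi_{k+n}$ and terms with smaller indices. This proves
(\ref{leading}).
\vskip.2cm

\noindent
(iii) By induction from (\ref{leading}), $u^{(k)}$ equals $C_A^k\phi_k$ plus a
polynomial in $\phi_0,\ldots,\phi_{k-1}$. The operator $C_A$ depends only on $u$
and has a polynomial inverse. So this triangular system can be solved
polynomially. \eop

\section*{Appendix B: The Chen-Lee-Liu and Gerdjikov-Ivanov cases}
\setcounter{section}{2}
\setcounter{equation}{0}
The case $k=0$ of \cite{DMH06dnls} uses a product
$\bullet_{(0)}+\zeta\,\bullet_{(-1)}$ on $\A((z))$, the projection to nonnegative
powers of $\zeta$, and $V=P+zu_1+z^2u_2+\ldots$. Here $P$ is an idempotent which
annihilates $\A$ under $\bullet_{(-1)}$. This case reduces to
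theorem~\ref{thm:pencil}. On $\K e\oplus\A$ define
\[
   ab=a\bullet_{(-1)}b \, , \quad ea=P\bullet_{(0)}a \, , \quad
   ae=a\bullet_{(0)}P \, , \quad ee=e \, , \quad a\circ b=a\bullet_{(0)}b
\]
for $a,b\in\A$, and let $e$ annihilate everything under $\circ$. The map
$e\mapsto(P,1)$, $a\mapsto(za,0)$ into $\A((z))\times\K((z))$ is injective and
multiplicative for $ab+z\,a\circ b$. So the two products are compatible. Its first
component sends $V'=e+u_1+zu_2+\ldots$ to $V$, and $(\zeta^nV')_+$ to
$(\zeta^nV)_{\geq0}$. Hence the theorem applies, with $S=e+u_1$.
\vskip.2cm

For $2\times2$ block matrices and $P=\mathrm{diag}(1,0)$, the two products of
\cite{DMH06dnls} add up to the matrix product. In the Chen-Lee-Liu case
($\epsilon=0$), $a\bullet_{(-1)}b$ is the matrix product $a(1-P)b$. In the
Gerdjikov-Ivanov case ($\epsilon=1$), it is the product of the off-diagonal parts.
From $w=\tS w=wS$ we get
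\[
   S=e+\begin{pmatrix}-qr&q\\ r&\epsilon\,rq\end{pmatrix} , \qquad
   w=e+\begin{pmatrix}p&q\\ \tir&\epsilon\,\tir q\end{pmatrix} .
\]
The last equation in (\ref{pencil-w}) yields
\[
   y_{11}=p\,(1-\la p)^{-1} \, , \qquad
   y_{21}=(1-\epsilon\la\,\tir q)^{-1}\,\tir\,(1-\la p)^{-1} \; .
\]
The upper left entry of $Sy=S$ is $y_{11}+q\,y_{21}=0$. Therefore
\begin{equation}
    p=-q\,\tir\,(1-\epsilon\la\,q\tir)^{-1} \, ,
\end{equation}
and the off-diagonal entries of (\ref{pencil-FR}) read
\begin{align}
   q-\tq&=\la\,\big(q_x+(p+\epsilon\,qr+(1-\epsilon)\,\tq\tir)\,q\big) \, , \\
   r-\tir&=\la\,\big(\tir_x-\tir\,(p+\epsilon\,\tq\tir+(1-\epsilon)\,qr)\big) \; .
\end{align}
Up to a Miwa shift of the second equation, these are the two functional
representations found in \cite{DMH06dnls}.

\end{document}
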